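\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Ordered exponential random walks via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $d$ independent random walks with exponential steps, killed when they first fall out of order. Denisov and FitzGerald found an explicit positive harmonic function for this process and the tail asymptotics of its lifetime. We give short, self-contained proofs of both results. Harmonicity comes from integrating a determinant one column at a time, and positivity from a variant of Rolle's theorem. The same variant factors the harmonic function out of the transition density exactly. The asymptotics, including their uniformity in the starting point, then follow by dominated convergence.
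\end{abstract}

\section{Introduction}

Random walks conditioned to keep their order arise in random matrix theory \cite{konig}, in the Robinson--Schensted--Knuth correspondence \cite{oconnell} and in queueing networks \cite{oconnell_yor}. The conditioning is carried out with a positive harmonic function for the walk killed on leaving a Weyl chamber. Such a function exists under moment assumptions \cite{dw10,ek}, also in more general cones \cite{dw15}, but it is seldom known in closed form. Recent examples in which the walk cannot jump over the boundary are given in \cite{dew}.

Denisov and FitzGerald \cite{df} treated exponential increments, where the walk does jump over the boundary and explicit formulae are still available. The purpose of this paper is to give simpler proofs of their formula for the harmonic function and of their tail asymptotics, Theorems 1 and 2 of \cite{df}. We use no result from \cite{df}, and we do not discuss the Fredholm determinants obtained there.

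Fix $d\ge2$ and positive rates $\bl=(\lambda_1,\ldots,\lambda_d)$. Let $S(n)=(S_1(n),\ldots,S_d(n))$ have independent components, the $j$-th being a random walk with exponential increments of rate $\lambda_j$. Under $\P_x$ it starts from a point $x$ of $W^d=\{x\in\R^d:x_1\le\ldots\le x_d\}$. Write $x\prec y$ if $x_1\le y_1\le x_2\le\ldots\le x_d\le y_d$, and set
\[
\tau=\inf\{n\ge1:S(n)\notin W^d\},\qquad \rho=\inf\{n\ge1:S(n-1)\nprec S(n)\}.
\]
Throughout, $\one=(1,\ldots,1)$ and
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad p=\frac{d(d-1)}2,\qquad c=\prod_{k=1}^{d-1}k!.
\]
If $\lambda_1>\ldots>\lambda_d$, put
\[
h(x)=e^{\bl\cdot x}\det\big(\lambda_i^{i-j}e^{-\lambda_ix_j}\big)_{i,j=1}^d .
\]
If all the rates equal $\lambda$, take $\eta_1=0$ and independent $\eta_j\sim\mathrm{Gamma}(j-1,\lambda)$ for $j\geq2$, and put
\[
h(x)=h^{(\lambda)}(x)=\E[\Delta(x_1+\eta_1,\ldots,x_d+\eta_d)].
\]

\begin{theorem}[\cite{df}]\label{harmonic}
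Suppose that $\lambda_1>\ldots>\lambda_d$ or that $\lambda_1=\ldots=\lambda_d$. Then $\E_x[h(S(1));\tau>1]=h(x)$ and $h(x)>0$ for every $x\in W^d$.
\end{theorem}

In \cite{df} harmonicity is checked through a partial differential equation with boundary conditions. Positivity is obtained from a coupling with interlaced walks, in which a triangular array of ordering constraints is removed one constraint at a time. We replace these steps by two short calculus lemmas, which cover both choices of rates together.

The function $h$ governs the tail of $\tau$. Let $\hat x=(-x_d,\ldots,-x_1)$ and $\hat h(x)=h(\hat x)$.

\begin{theorem}[\cite{df}]\label{tail}
In (ii) and (iii) below, $n\to\infty$ and the asymptotics are uniform for $x_d-x_1=o(\sqrt n)$, with $x\in W^d$ for $\tau$ and $x\in\mathrm{int}(W^d)$ for $\rho$.
\begin{enumerate}[(i)]
\item If $\lambda_1>\ldots>\lambda_d$, then $\P_x(\tau=\infty)=h(x)$ for all $x\in W^d$.
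\item If all the rates equal $\lambda$, then with $\mathfrak X=c^{-1}\pi^{-d/2}\prod_{j=1}^d\Gamma(j/2)$,
\[
\P_x(\tau>n)\sim\mathfrak X\lambda^{p}h(x)n^{-p/2},\qquad
\P_x(\rho>n)\sim\mathfrak X\lambda^{p}\Delta(x)n^{-p/2}.
\]
\item If $\lambda_1<\ldots<\lambda_d$, let $\bar\lambda=d^{-1}\sum_j\lambda_j$ and $\gamma=\sum_j\log(\bar\lambda/\lambda_j)$. Then
\begin{align*}
\P_x(\tau>n)&\sim K_\lambda\, n^{-(d^2-1)/2}e^{-\gamma n}e^{(\bl-\bar\lambda\one)\cdot x}h^{(\bar\lambda)}(x),\\
\P_x(\rho>n)&\sim C_\lambda\, n^{-(d^2-1)/2}e^{-\gamma n}e^{(\bl-\bar\lambda\one)\cdot x}\Delta(x).
\end{align*}
Here
\begin{equation}\label{constant}
K_\lambda=\frac{\bar\lambda^{d^2-1}}{c\sqrt d\,(2\pi)^{(d-1)/2}}
\int_{0=z_1\le z_2\le\ldots\le z_d}e^{-(\bl-\bar\lambda\one)\cdot z}\,\hat h^{(\bar\lambda)}(z)\,dz_2\ldots dz_d,
\end{equation}
and $C_\lambda$ is the same expression with $\Delta$ in place of $\hat h^{(\bar\lambda)}$.
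\end{enumerate}
\end{theorem}

The constants displayed in \cite{df} are the case $\bar\lambda=1$ of \eqref{constant}, written in the variables $z_{j+1}-z_j$. The factor $\bar\lambda^{d^2-1}$ is forced by scaling. For fixed $x$, the general theory \cite{dw10,ek} gives the tail of $\tau$ in (ii) in terms of a non-explicit harmonic function. The only proof of the full theorem known to us is that of \cite{df}. It uses an exact solution for $d=2$, a Pfaffian formula and its asymptotic expansion, the coupling mentioned above, and estimates based on an integral over Gelfand--Tsetlin patterns. None of these is needed here.

We treat the two stopping times together by writing $\tau_1=\tau$ and $\tau_0=\rho$. As in \cite{df}, we start from a determinantal transition density, for which we give a direct proof. Let $q_m(t)=t^{m-1}1_{\{t>0\}}/(m-1)!$ for $m\ge1$.

\begin{proposition}\label{density}
For $\eps\in\{0,1\}$, $n\ge d$ and $x,y\in W^d$,
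\[
\P_x(S(n)\in dy,\tau_\eps>n)=\Big(\prod_{j=1}^d\lambda_j^n\Big)e^{-\bl\cdot(y-x)}\det\big(q_{n+\eps(i-j)}(y_j-x_i)\big)_{i,j=1}^d\,dy .
\]
\end{proposition}

The difficulty in Theorem \ref{tail} is that the leading terms of this determinant cancel. For $\eps=0$ the classical remedy is to pass to divided differences, which extracts the factor $\Delta(x)$. This is Schwarz's mean value theorem for determinants \cite[Part V]{polya_szego}, and Feierl \cite{feierl} used divided differences in this way for reflectable lattice walks. Our main observation is that the remedy also works for $\eps=1$, where the factor extracted is exactly $h(x)$.

The remaining ideas have earlier sources. Telescoping integrations as in Lemma \ref{telescope} are standard for the determinants of Sch\"utz \cite{schutz} and Warren \cite{warren}, and the proof of Proposition \ref{density} follows their pattern of checking an evolution equation and an initial condition. Lemma \ref{rolle} is a Rolle theorem of the kind used in the theory of right disfocal differential equations \cite{eloe_henderson,muldowney}. Writing $h$ as a determinant of successive derivatives, and deducing (iii) from a local limit theorem by a change of measure, are both taken from \cite{df}.

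Section \ref{sec:harmonic} contains the proof of Theorem \ref{harmonic} and the mean value lemma. In Section \ref{sec:density} we prove Proposition \ref{density} and factorise the density. Theorem \ref{tail} is proved in Section \ref{sec:tail}, together with a local limit theorem.

\section{Harmonic functions}\label{sec:harmonic}

\subsection{Proof of Theorem \ref{harmonic}}

Let $\partial=d/dt$ and $D=-\partial$. Let $\mathcal F$ be the space of smooth real functions on $\R$ which, together with all their derivatives, decay faster than any power at $+\infty$. Then $D$ is a bijection of $\mathcal F$, and
\begin{equation}\label{inverse}
D^{-m}u(t)=\int_\R q_m(s-t)u(s)\,ds,\qquad m\ge1 .
\end{equation}
For a column vector $v\in\mathcal F^d$ define
\[
[v](x)=\det\big(D^{d-1}v(x_1),\,D^{d-2}v(x_2),\,\ldots,\,v(x_d)\big).
\]
We write $y\ge x$ if $y_j\ge x_j$ for all $j$.

\begin{lemma}\label{telescope}
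For $v\in\mathcal F^d$ and $x\in W^d$,
\[
\int_{\{y\in W^d:\,y\ge x\}}[Dv](y)\,dy=[v](x).
\]
\end{lemma}

\begin{proof}
The region is given by $x_j\le y_j\le y_{j+1}$ for $j<d$ and $x_d\le y_d<\infty$. Integrate in the order $y_1,\ldots,y_d$. At step $j<d$ only the $j$-th column $D^{d-j+1}v(y_j)$ depends on $y_j$, and its integral is $D^{d-j}v(x_j)-D^{d-j}v(y_{j+1})$. The subtracted vector is column $j+1$, so it can be dropped. The last step turns $Dv(y_d)$ into $v(x_d)$.
\end{proof}

\begin{lemma}\label{rolle}
Let $k\ge0$, $t_k\le\ldots\le t_0$ and $\mu_1,\ldots,\mu_k>0$. If $w\in C^k(\R)$ satisfies $D^jw(t_j)=0$ for $0\le j\le k$, then $(\mu_1-D)\cdots(\mu_k-D)w$ has a zero in $[t_k,t_0]$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $j<k$ the function $u=D^jw$ satisfies $u'(t_{j+1})=0=u(t_j)$. We claim that $\mu_ku+u'$ has a zero $s_j\in[t_{j+1},t_j]$. If not, we may assume that it is positive on this interval. Then $u(t_{j+1})>0$ and $e^{\mu_kt}u(t)$ increases on the interval, which contradicts $u(t_j)=0$. Hence $\tilde w=(\mu_k-D)w$ satisfies $D^j\tilde w(s_j)=0$ for $j<k$, where $t_k\le s_{k-1}\le\ldots\le s_0\le t_0$. Now apply induction to $\tilde w$.
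\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
Let $v_i(t)=e^{-\lambda_it}$ for distinct rates and $v_i(t)=t^{i-1}e^{-\lambda t}$ for equal rates. In both cases $Dv=Mv$ for a triangular matrix $M$ with diagonal $\lambda_1,\ldots,\lambda_d$, so $[Dv]=(\prod_j\lambda_j)[v]$. Moreover,
\begin{equation}\label{hdet}
h(x)=\Big(\prod_{i=1}^d\lambda_i^{i-d}\Big)e^{\bl\cdot x}[v](x).
\end{equation}
For distinct rates this is the definition. For equal rates, independence gives $h(x)=\det(\E[(x_j+\eta_j)^{i-1}])$, and $\E[(t+\eta_j)^{i-1}]=\lambda^{j-1}e^{\lambda t}D^{1-j}v_i(t)$ by \eqref{inverse}. Thus $h(x)=\lambda^pe^{\bl\cdot x}[D^{1-d}v](x)=\lambda^{-p}e^{\bl\cdot x}[v](x)$, which is \eqref{hdet}.

The density of $S(1)$ is $(\prod_j\lambda_j)e^{-\bl\cdot(y-x)}1_{\{y\ge x\}}$. Lemma \ref{telescope} therefore gives harmonicity:
\[
\E_x\big[e^{\bl\cdot S(1)}[v](S(1));\tau>1\big]
=e^{\bl\cdot x}\int_{\{y\in W^d:\,y\ge x\}}[Dv](y)\,dy=e^{\bl\cdot x}[v](x).
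\]

Suppose that $[v](x)=0$ for some $x\in W^d$. Then the rows are dependent, so for some $0\le k<d$ there is $w=a_1v_1+\ldots+a_{k+1}v_{k+1}$ with $a_{k+1}\ne0$ and $D^jw(x_{d-j})=0$ for $0\le j<d$. By Lemma \ref{rolle}, $(\lambda_1-D)\cdots(\lambda_k-D)w$ has a zero. This is impossible, because the operator annihilates $v_1,\ldots,v_k$ and maps $v_{k+1}$ to a non-zero multiple of $e^{-\lambda_{k+1}t}$. So $[v]$ has constant sign on the connected set $W^d$. Finally, $[v](0)$ is the Wronskian $\det(v_i^{(j-1)}(0))$, which equals $\Delta(-\bl)>0$ for decreasing rates and $c>0$ for equal rates.
\end{proof}

\subsection{A mean value lemma}

From now on let
\[
h_1=h^{(1)},\quad W_1=W^d,\qquad h_0=\Delta,\quad W_0=\mathrm{int}(W^d).
\]
Both $h_0$ and $h_1$ are polynomials, invariant under translation by multiples of $\one$. For $\eps\in\{0,1\}$ and $x\in W_\eps$ define linear functionals on $C^{d-1}(\R)$ by
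\[
\ell_ju=\big((1-\eps\partial)^{d-j}u\big)(x_j),\qquad j=1,\ldots,d .
\]
Then
\begin{equation}\label{hell}
h_\eps(x)=\det\big(\ell_j(t^{i-1})\big)_{i,j=1}^d .
\end{equation}
For $\eps=0$ this is Vandermonde's formula. For $\eps=1$ it is \eqref{hdet}, since $D(e^{-t}u)=e^{-t}(1-\partial)u$.

\begin{lemma}\label{mvt}
For $x\in W_\eps$ there is a matrix $B(x)$ with $\det B(x)=c/h_\eps(x)$ such that the functionals $(L_0,\ldots,L_{d-1})^T=B(x)(\ell_1,\ldots,\ell_d)^T$ have the following property. For every $u\in C^{d-1}(\R)$ and $0\le k<d$ there is $\xi\in[x_1,x_d]$ with $L_ku=u^{(k)}(\xi)$.
\end{lemma}

\begin{proof}
For $0\le k<d$ we have the implication
\begin{equation}\label{R}
\ell_{d-k}u=\ldots=\ell_du=0\quad\Longrightarrow\quad u^{(k)}\text{ has a zero in }[x_1,x_d].
\end{equation}
For $\eps=0$ this is Rolle's theorem. For $\eps=1$ it is Lemma \ref{rolle} with $w=e^{-t}u$, $t_j=x_{d-j}$ and all $\mu_i=1$, because $(1-D)^kw=e^{-t}u^{(k)}$.

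A polynomial of exact degree $m\le k$ has a non-zero constant as its $m$-th derivative. By \eqref{R} with $m$ in place of $k$, it is not annihilated by all of $\ell_{d-k},\ldots,\ell_d$. Hence for each $u$ there is a unique polynomial $P$ of degree at most $k$ with $\ell_jP=\ell_ju$ for $d-k\le j\le d$. Define $L_ku$ to be the constant $P^{(k)}$. It is a fixed linear combination of the $\ell_ju$, and this defines $B(x)$. Applying \eqref{R} to $u-P$ gives $L_ku=u^{(k)}(\xi)$.

In particular $L_k(t^m)=0$ for $m<k$ and $L_k(t^k)=k!$. So \eqref{hell} yields $h_\eps(x)\det B(x)=\det(L_k(t^m))_{k,m=0}^{d-1}=c$.
\end{proof}

\section{Transition densities}\label{sec:density}

\subsection{Proof of Proposition \ref{density}}

For $x\in W^d$, let $Q_1\psi(x)$ be the integral of $\psi$ over $\{y\in W^d:y\ge x\}$, and $Q_0\psi(x)$ its integral over $\{y:x\prec y\}$. By the Markov property,
\begin{equation}\label{markov}
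\E_x\big[e^{\bl\cdot S(n)}\psi(S(n));\tau_\eps>n\big]=\Big(\prod_{j=1}^d\lambda_j^n\Big)e^{\bl\cdot x}Q_\eps^n\psi(x).
\end{equation}
For $v\in\mathcal F^d$ put $[v]_\eps(x)=\det(D^{\eps(d-i)}v_j(x_i))_{i,j=1}^d$. Then $Q_\eps[Dv]_\eps=[v]_\eps$ on $W^d$. For $\eps=1$ this is Lemma \ref{telescope}. For $\eps=0$ the left side is
\[
\det\big(v(x_1)-v(x_2),\ldots,v(x_{d-1})-v(x_d),v(x_d)\big)=[v]_0(x).
\]

Take $\psi(y)=\prod_j\psi_j(y_j)$, where the $\psi_j$ are smooth and supported in disjoint compact intervals $I_1<\ldots<I_d$. With $v_j=D^{-\eps(d-j)}\psi_j$ we claim that
\[
[v]_\eps(x)=\det\big(D^{\eps(j-i)}\psi_j(x_i)\big)_{i,j=1}^d=\psi(x),\qquad x\in W^d.
\]
Indeed, let $\sigma$ be a permutation other than the identity and let $i$ be the least index that it moves. Then $\sigma(i)>i$ and $m=\sigma^{-1}(i)>i$. The entry $(i,\sigma(i))$ vanishes unless $x_i\in I_{\sigma(i)}$, and the entry $(m,i)$ vanishes unless $x_m\le\max I_i$. Together these conditions force $x_m<x_i$, so $\sigma$ contributes nothing.

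It follows that $Q_\eps^n\psi=[D^{-n}v]_\eps$. For $n\ge d$ we have $n+\eps(i-j)\ge1$, so \eqref{inverse} gives
\[
Q_\eps^n\psi(x)=\det\big(D^{-n-\eps(i-j)}\psi_j(x_i)\big)=\int_{\R^d}\det\big(q_{n+\eps(i-j)}(y_j-x_i)\big)\psi(y)\,dy.
\]
Such test functions determine a locally finite measure on $\mathrm{int}(W^d)$, and the law of $S(n)$ does not charge $\partial W^d$. The proposition now follows from \eqref{markov}. \qed

\subsection{Factorising the density}

Let $f_m(t)=e^{-t}q_m(t)$ be the $\mathrm{Gamma}(m,1)$ density. For $m\ge3$ it is of class $C^{m-2}$ and satisfies $f_m+f_m'=f_{m-1}$. Proposition \ref{density} can be written as
\begin{equation}\label{tilt}
\P_x(S(n)\in dy,\tau_\eps>n)=\Big(\prod_{j=1}^d\lambda_j^n\Big)e^{-(\bl-\one)\cdot(y-x)}G_n^\eps(x,y)\,dy,
\end{equation}
where $G_n^\eps(x,y)=\det(f_{n+\eps(i-j)}(y_j-x_i))_{i,j=1}^d$.

\begin{lemma}\label{factor}
Let $n\ge2d$ and $x,y\in W_\eps$. There are $\xi_{kj}\in[x_1,x_d]$ and $\zeta_{kl}\in[y_1-x_d,\,y_d-x_1]$ such that
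\begin{align}
G_n^\eps(x,y)&=\frac{h_\eps(x)}{c}\det\Big((-1)^kf^{(k)}_{n+\eps(d-j)}(y_j-\xi_{kj})\Big)_{0\le k<d,\ 1\le j\le d}\label{one}\\
&=(-1)^p\,\frac{h_\eps(x)\hat h_\eps(y)}{c^2}\det\Big(f^{(k+l)}_{n+\eps(d-1)}(\zeta_{kl})\Big)_{k,l=0}^{d-1}.\label{two}
\end{align}
\end{lemma}

\begin{proof}
Since $f_m+f_m'=f_{m-1}$, the $(i,j)$ entry of the matrix defining $G_n^\eps$ is $\ell_iu_j$, where $u_j(s)=f_{n+\eps(d-j)}(y_j-s)$. Multiplying this matrix on the left by $B(x)$ gives $(L_ku_j)$, and Lemma \ref{mvt} gives \eqref{one}.

For \eqref{two}, let $F(s,t)=f_{n+\eps(d-1)}(-s-t)$. Let $\ell_i,L_k$ act on the variable $s$, and let the corresponding functionals $\hat\ell_j,\hat L_l$ for the point $\hat y$ act on $t$. The $(i,j)$ entry is now $\ell_i\hat\ell_{d+1-j}F$. Reverse the columns, which gives the sign $(-1)^p$, and multiply by $B(x)$ on the left and $B(\hat y)^T$ on the right. The result is the matrix $(L_k\hat L_lF)$. As $\hat L_l$ commutes with $\partial_s$, two applications of Lemma \ref{mvt} give $\xi\in[x_1,x_d]$ and $\xi'\in[-y_d,-y_1]$ with
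\[
L_k\hat L_lF=\hat L_l\,\partial_s^kF(\xi,\cdot)=\partial_s^k\partial_t^lF(\xi,\xi')=(-1)^{k+l}f^{(k+l)}_{n+\eps(d-1)}(-\xi-\xi').
\]
The signs $(-1)^{k+l}$ do not change the determinant.
\end{proof}

The entries in Lemma \ref{factor} can be replaced by their limits one at a time. For this we need a standard one-dimensional estimate. Let $\varphi$ be the standard normal density and $g_{n,a}(t)=\sqrt n\,f_{n+a}(n+\sqrt n\,t)$, so that
\begin{equation}\label{scale}
f_{n+a}^{(k)}(n+\sqrt n\,t)=n^{-(k+1)/2}g_{n,a}^{(k)}(t).
\end{equation}

\begin{lemma}\label{gamma}
For fixed integers $a,k\ge0$ we have $\sup_t e^{|t|}\,|g_{n,a}^{(k)}(t)-\varphi^{(k)}(t)|\to0$ as $n\to\infty$. In particular, $|g_{n,a}^{(k)}(t)|\le Ce^{-|t|}$ for all $t$ and all large $n$.
\end{lemma}

\begin{proof}
Let $w=s+i\theta$ with $s=\pm1$, and let $n\ge k+2$. The moment generating function of $g_{n,a}$ is $M_n(w)=e^{-w\sqrt n}(1-w/\sqrt n)^{-n-a}$, which tends to $e^{w^2/2}$. Also
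\[
|M_n(w)|=M_n(s)\Big(1+\frac{\theta^2}{(\sqrt n-s)^2}\Big)^{-(n+a)/2}\le C\Big(1+\frac{\theta^2}{4n}\Big)^{-n/2}.
\]
The right side is non-increasing in $n$, so $|w^kM_n(w)|\le C'/(1+\theta^2)$. By Fourier inversion and dominated convergence,
\[
\sup_te^{st}\big|g_{n,a}^{(k)}(t)-\varphi^{(k)}(t)\big|\le\frac1{2\pi}\int_\R|w|^k\big|M_n(w)-e^{w^2/2}\big|\,d\theta\to0.\qedhere
\]
\end{proof}

\section{Tail asymptotics}\label{sec:tail}

We will twice use summation by parts: if $b_1+\ldots+b_d=0$, then
\begin{equation}\label{abel}
b\cdot x=-\sum_{k=1}^{d-1}(b_1+\ldots+b_k)(x_{k+1}-x_k).
\end{equation}
We also recall that $(-1)^k\varphi^{(k)}=H_k\varphi$, where $H_k$ is a monic polynomial of degree $k$.

In parts (ii) and (iii) it suffices to prove the asymptotics along an arbitrary sequence $x=x(n)\in W_\eps$ with $x_d-x_1=o(\sqrt n)$. Both sides are invariant under translation by multiples of $\one$, so we take $x_1=0$.

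\subsection{Proof of Theorem \ref{tail} for decreasing rates}

In the Leibniz expansion of $h(x)$ the identity contributes $1$. Any other permutation $\sigma$ contributes a constant multiple of $e^{b\cdot x}$, with $b_j=\lambda_j-\lambda_{\sigma(j)}$. The partial sums of $b$ are non-negative and not all zero. By \eqref{abel}, $h$ is bounded on $W^d$ and tends to $1$ as all the gaps $x_{k+1}-x_k$ tend to infinity. The gaps of $S(n)$ do so almost surely, by the law of large numbers. Theorem \ref{harmonic} and bounded convergence give
\[
h(x)=\E_x[h(S(n));\tau>n]\to\P_x(\tau=\infty).
\]

\subsection{Proof of Theorem \ref{tail} for equal rates}

The walk $\lambda S$ has rates $1$ and the same stopping times, and $h^{(1)}(\lambda x)=\lambda^ph^{(\lambda)}(x)$. So we may take $\lambda=1$. Integrate \eqref{tilt} and substitute $y=n\one+\sqrt n\,z$. By \eqref{one} and \eqref{scale},
\[
\frac{n^{p/2}\,\P_x(\tau_\eps>n)}{h_\eps(x)}=\frac1c\int_{W^d}\det\Big((-1)^kg^{(k)}_{n,\eps(d-j)}\big(z_j-\xi_{kj}/\sqrt n\big)\Big)\,dz,
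\]
where $0\le\xi_{kj}\le x_d=o(\sqrt n)$. By Lemma \ref{gamma}, the integrand is bounded in absolute value by $Ce^{-\sum_j|z_j|}$ for large $n$, and it converges to
\[
\det\big(H_k(z_j)\varphi(z_j)\big)=\Delta(z)\prod_{j=1}^d\varphi(z_j).
\]
The left side therefore tends to $c^{-1}\int_{W^d}\Delta(z)\prod_j\varphi(z_j)\,dz$. This equals $\mathfrak X$ by Mehta's integral \cite[Chapter 17]{mehta},
\[
\int_{\R^d}|\Delta(z)|\prod_{j=1}^d\varphi(z_j)\,dz=\prod_{j=1}^d\frac{\Gamma(1+j/2)}{\Gamma(3/2)}=d!\,\pi^{-d/2}\prod_{j=1}^d\Gamma(j/2).
\]

\subsection{Proof of Theorem \ref{tail} for increasing rates}

We first read off a local limit theorem from \eqref{two}. After a translation it contains the local limit theorem of \cite{df}, and it comes with the bound needed to integrate it.

\begin{theorem}\label{llt}
Let $x,z\in W_\eps$ with $x_1=z_1=0$, let $\theta\in\R$, and put $\omega=(x_d+z_d)/\sqrt n$. Then
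\[
G_n^\eps\big(x,(n+\sqrt n\,\theta)\one+z\big)=c^{-1}n^{-d^2/2}\,h_\eps(x)\hat h_\eps(z)\,R_n ,
\]
where $R_n\to\varphi(\theta)^d$ uniformly in $\theta$ as $n\to\infty$ and $\omega\to0$. Moreover $|R_n|\le Ce^{d\omega-d|\theta|}$ for $n\ge n_0$, with $C$ and $n_0$ depending only on $d$.
\end{theorem}

\begin{proof}
By \eqref{two} and \eqref{scale},
\[
R_n=c^{-1}\det\big((-1)^kg^{(k+l)}_{n,\eps(d-1)}(\theta_{kl})\big)_{k,l=0}^{d-1},\qquad|\theta_{kl}-\theta|\le\omega .
\]
Lemma \ref{gamma} gives the bound. It also gives uniform convergence of the determinant to $\det((-1)^k\varphi^{(k+l)}(\theta))$, which is the Wronskian of $H_0\varphi,\ldots,H_{d-1}\varphi$. This is $\varphi(\theta)^d$ times the Wronskian of $H_0,\ldots,H_{d-1}$, and the latter equals $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail} (iii)]
Suppose first that $\bar\lambda=1$, so that $\prod_j\lambda_j=e^{-\gamma}$ and $(\bl-\one)\cdot\one=0$. Integrate \eqref{tilt} and substitute $y=(n+\sqrt n\,\theta)\one+z$ with $z_1=0$. The Jacobian is $\sqrt n$, so Theorem \ref{llt} gives
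\[
\frac{n^{(d^2-1)/2}e^{\gamma n}\,\P_x(\tau_\eps>n)}{e^{(\bl-\one)\cdot x}\,h_\eps(x)}
=\frac1c\int_{0=z_1\le\ldots\le z_d}\int_\R e^{-(\bl-\one)\cdot z}\,\hat h_\eps(z)\,R_n\,d\theta\,dz_2\ldots dz_d .
\]
Since the rates increase, $\delta=\min_{1\le k<d}(k-\lambda_1-\ldots-\lambda_k)$ is positive, and $(\bl-\one)\cdot z\ge\delta z_d$ by \eqref{abel}. For large $n$ the integrand is thus dominated by $C\hat h_\eps(z)e^{-\delta z_d/2-d|\theta|}$. This is integrable because $\hat h_\eps$ is a polynomial. For fixed $z$ and $\theta$ we have $R_n\to\varphi(\theta)^d$, and $\int_\R\varphi^d=d^{-1/2}(2\pi)^{-(d-1)/2}$. Hence the right side tends to $K_\lambda$ if $\eps=1$ and to $C_\lambda$ if $\eps=0$.

For general $\bar\lambda$, apply this to the walk $\bar\lambda S$ and rescale $z$. Each of $h_\eps(x)$ and $\hat h_\eps(z)$ contributes a factor $\bar\lambda^p$, and $dz_2\ldots dz_d$ contributes $\bar\lambda^{d-1}$. Their product is the factor $\bar\lambda^{d^2-1}$ in \eqref{constant}.
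\end{proof}

The ordering of the rates entered only through $\delta>0$. Part (iii) therefore holds whenever $\lambda_1+\ldots+\lambda_k<k\bar\lambda$ for $1\le k<d$.

\end{document}
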